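\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Quantification using the harmonic oscillator]
{Quantification of scalar curvature under $C^0$ convergence using the
harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gromov asked for a rate in his $C^0$ convergence theorem for scalar
curvature. The sharp rate was found by Mazurowski and Yao in dimension three
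and was proved in all dimensions by Lee, using Ricci flow. We give a short
proof of Lee's theorem, and of its $L^p$ version, by a linear argument. It
rests on the Lichnerowicz formula and the spectral gap of the harmonic
oscillator.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Scalar curvature involves two derivatives of the metric, yet Gromov
\cite{Gromov2014} discovered that its lower bounds survive uniform limits.
Bamler \cite{Bamler} found a second proof by Ricci flow, and Burkhardt-Guim
\cite{BG2019} developed that proof into a definition of scalar curvature lower
bounds for continuous metrics. For recent work on weaker modes of convergence,
see \cite{MY2,MY3}.

It is natural to ask for a rate in Gromov's theorem. A linear one was proposed
in \cite[Section 3.1.3]{Gromov4}.

\begin{conj}\label{conj}
Fix a smooth metric $g_0$ on the unit ball $B\subset\R^n$. For smooth metrics
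$\hat g_0$ that are uniformly close enough to $g_0$,
\[
\inf_B\scal_{\hat g_0}\le \scal_{g_0}(0)+C(g_0)\,\|\hat g_0-g_0\|_{L^\infty}.
\]
\end{conj}

Mazurowski and Yao \cite{MY1} showed that this is false, and that the best
possible power of $\|\hat g_0-g_0\|_{L^\infty}$ is $1/2$. They proved the
corrected inequality for $n=3$ by means of harmonic functions. Lee then proved
it in every dimension, in the following form. Our purpose is to give a simpler
proof of his result.

\begin{thm}[Theorem 1.2 in \cite{Lee}]\label{thm:main}
For each $n\ge3$ there are constants $\e_n,\Lambda(n)>0$ with the following
property. Let $\Omega=B_{g_0}(x_0,r)$ be a ball in a Riemannian manifold
$(M^n,g_0)$, and assume that
\begin{enumerate}
\item[(i)] $\Omega\Subset M$;
\item[(ii)] $\sum_{k=0}^2r^k\sup_\Omega|\nabla^k\Rm(g_0)|\le r^{-2}$.
\end{enumerate}
Then every smooth metric $\hat g_0$ on $\Omega$ with
$\|\hat g_0-g_0\|_{L^\infty(\Omega,g_0)}<\e_n$ satisfies
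\[
\inf_\Omega\scal_{\hat g_0}\le\scal_{g_0}(x_0)
+\Lambda r^{-2}\|\hat g_0-g_0\|_{L^\infty(\Omega,g_0)}^{1/2}.
\]
\end{thm}

No lower bound on the volume is assumed. When one is available, the same
argument gives the two other results of \cite{Lee}.

\begin{thm}[Theorem 1.3 in \cite{Lee}]\label{thm:Lp}
In the setting of Theorem~\ref{thm:main}, assume also that
$\mathrm{Vol}_{g_0}(\Omega)\ge v_0r^n$ with $v_0>0$. Then there is
$L(n,v_0)>0$ such that, for all $1\le p<\infty$,
\[
\inf_\Omega\scal_{\hat g_0}\le\scal_{g_0}(x_0)
+Lr^{-2-\frac{2n}{4p+n}}\|\hat g_0-g_0\|_{L^p(\Omega,g_0)}^{\frac{2p}{4p+n}}.
\]
\end{thm}

\begin{cor}\label{cor}
Let $g_0$ and $g_i$ be smooth metrics on $M^n$ with
$\|g_i-g_0\|_{L^\infty(M,g_0)}<\e_n$ and $\scal_{g_i}\ge\kappa$, where
$\kappa\in\R$. If $g_i\to g_0$ locally in measure, then
$\scal_{g_0}\ge\kappa$.
\end{cor}

For $n\ge4$, the only earlier proof of Theorem~\ref{thm:main} that we know of
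is Lee's. It smooths both metrics by the Ricci--DeTurck flow. It relies on the
existence and stability theory for that flow with rough initial data
\cite{KochLamm}, and its localization requires a local maximum principle,
distance distortion estimates and local curvature estimates.

Our approach leaves the metrics unchanged. For a metric $g$ on $\R^n$, we add
to the Dirac operator the potential given by the position vector. The
resulting operator has a kernel, and the Lichnerowicz formula then shows that
the scalar operator
\[
-\Delta_g+|x|^2-\tr g^{-1/2}+\tfrac14\scal_g
\]
has a nonpositive eigenvalue. Apart from $\scal_g$, its quadratic form contains
no derivative of $g$. For $g=g_{euc}$ it is the harmonic oscillator
$-\Delta+|x|^2-n$, whose lowest eigenvalue is exactly zero and is simple.
Perturbing this eigenvalue bounds $\inf\scal_g$ by a Gaussian average of the
linearized scalar curvature of $g-g_{euc}$, with an error quadratic in
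$|g-g_{euc}|$. The theorems follow on inserting the Taylor expansion of $g_0$.
Besides elementary facts about Sobolev spaces and Jacobi fields, the proof of
Theorem~\ref{thm:main} quotes only three classical results: the spectrum of the
harmonic oscillator, the Lichnerowicz formula, and the stability of the
Fredholm index.

Several ingredients come from earlier work. The closest is the proof of
Gromov's cube inequality by Wang, Xie and Yu \cite{WXY}. They use a Dirac
operator with a vector-valued potential on $\R^n$ and compute its index by
deforming to the flat Bott--Dirac operator, which also appears in \cite{Witten}.
Building on \cite{Zeidler} (see also \cite{Cecchini}), they make the potential
large where the curvature is unknown. We use both devices. Our bound on the
zero-order term is of the kind used by Llarull \cite{Llarull}, and the passage
from spinors to functions by Kato's inequality is familiar from
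\cite{BarDahl,Davaux}. Radial averages of the linearized scalar curvature occur
in Burkhardt-Guim's $C^0$ mass \cite{BG2024}. Detecting $\scal_{g_0}(x_0)$ by a
$C^0$-stable quantity at a well-chosen scale is the strategy of \cite{MY1}, and
the lift by the exponential map and the final choice of scale are as in
\cite{Lee}. What we add is the use of a potential for which Euclidean space is
the equality case, together with the perturbation argument at its ground state.

Organization of the paper. Section~\ref{sec:dirac} derives a scalar inequality
from the Dirac operator. Section~\ref{sec:local} turns it into a local estimate
for metrics uniformly close to $g_{euc}$. The results stated above are deduced
in Section~\ref{sec:proof}.

\section{The Bott--Dirac operator}\label{sec:dirac}

We identify symmetric $2$-tensors on $\R^n$ with symmetric matrices, and write
$B(\rho)$ for the Euclidean ball of radius $\rho$ about the origin. Integrals
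are over $\R^n$. Norms and traces without a subscript are Euclidean, as are the
gradient $\partial$ and the Laplacian $\Delta$. The constants $C$, and those
implicit in $O(\cdot)$, depend only on $n$.

Let $\cH$ be the space of $u\in W^{1,2}(\R^n)$ with
\[
\|u\|_\cH^2:=\int\big(|\partial u|^2+(1+|x|^2)|u|^2\big)\,dx<\infty .
\]
It contains $C_c^\infty$ as a dense subspace, and it embeds compactly in $L^2$
by Rellich's theorem and the weight $|x|^2$. We write $\cH(S)$ for the
corresponding space of functions with values in a vector space $S$.

Recall that the Hermite functions form an orthonormal basis of $L^2(\R^n)$
consisting of Schwartz eigenfunctions of $-\Delta+|x|^2-n$. The eigenvalues are
$0,2,4,\dots$, and the kernel is spanned by
\[
\phi:=\pi^{-n/4}e^{-|x|^2/2}.
\]
Hence the form
$Q_0(u,v):=\int\big(\partial u\cdot\partial v+(|x|^2-n)uv\big)\,dx$ on $\cH$
satisfies
\begin{equation}\label{eqn:gap}
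Q_0(\phi,\cdot)=0,\qquad
Q_0(z,z)\ge\tfrac2{n+3}\|z\|_\cH^2\quad\text{if }\textstyle\int z\phi\,dx=0 .
\end{equation}
For the inequality, combine $Q_0(z,z)\ge2\|z\|_{L^2}^2$ with
$\|z\|_\cH^2=Q_0(z,z)+(n+1)\|z\|_{L^2}^2$.

The next proposition is the only place where spinors are used. The weight $w$
will serve to localize it.

\begin{prop}\label{prop:dirac}
Let $g$ be a smooth metric and $w\ge1$ a smooth function on $\R^n$. Assume
that, outside a compact set, $g=g_{euc}$ and $w$ is constant. Put
\[
P:=\tfrac14\scal_g+w^2|x|^2-w\tr g^{-1/2}-|x|\,|\nabla w|_g .
\]
Then there is a nonzero real function $u\in\cH$ with
$\int\big(|\nabla u|_g^2+Pu^2\big)\dvol_g\le0$.
\end{prop}

\begin{proof}
\emph{The operator.} Let $S=\Lambda^*\mathbb C^n=S^+\oplus S^-$, split into even
and odd degrees, and let $N$ act as multiplication by the degree. For
$v\in\R^n$ set $c(v)=v\wedge{}-\iota_v$ and $\bar c(v)=v\wedge{}+\iota_v$, and
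write $c_i,\bar c_i$ when $v$ is the $i$-th standard basis vector. These maps
exchange $S^+$ and $S^-$. The map $c(v)$ is skew-adjoint, $\bar c(v)$ is
self-adjoint, and
\[
c(v)^2=-|v|^2,\quad \bar c(v)^2=|v|^2,\quad
c_i\bar c_j=-\bar c_jc_i,\quad \sum_ic_i\bar c_i=2N-n .
\]
Put $a=g^{-1/2}$, so that $e_i=\sum_ja_{ij}\partial_j$ is a global
$g$-orthonormal frame. This frame trivializes the spinor bundle of $g$
associated with the Clifford module $(S,c)$. The spin connection and the Dirac
operator act on functions $\psi:\R^n\to S$ by
\[
\nabla_X\psi=X\psi+\tfrac14\sum_{i,j}g(\nabla_Xe_i,e_j)\,c_ic_j\psi,
\qquad D\psi=\sum_ic_i\nabla_{e_i}\psi .
\]
The connection is metric, $D$ is formally self-adjoint with respect to
$d\mathrm{vol}_g$, and the Lichnerowicz formula states that
$D^2=\nabla^*\nabla+\frac14\scal_g$; see
\cite[Proposition II.5.3 and Theorem II.8.8]{LM}. Define
\[
\cB:=D+w\,\bar c(x).
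\]
Each $\bar c_j$ commutes with $\nabla$ and anticommutes with every $c_i$.
Therefore
\begin{equation}\label{eqn:square}
\begin{split}
\cB^2&=\nabla^*\nabla+\tfrac14\scal_g+w^2|x|^2+T,\\
T&=w\sum_{i,j}a_{ij}c_i\bar c_j+\sum_i(e_iw)\,c_i\,\bar c(x).
\end{split}
\end{equation}
If $v_k$ is an orthonormal eigenbasis of $a$, with eigenvalues $\alpha_k>0$,
then $\sum a_{ij}c_i\bar c_j=\sum\alpha_kc(v_k)\bar c(v_k)$, and each
$c(v_k)\bar c(v_k)$ is an isometry. So $T$ has operator norm at most
$w\tr a+|x||\nabla w|_g$. Integrating by parts, we get
\begin{equation}\label{eqn:weitz}
\int|\cB\psi|^2\dvol_g\ge\int\big(|\nabla\psi|_g^2+P|\psi|^2\big)\dvol_g
\end{equation}
for $\psi\in C_c^\infty$, and by density for all $\psi\in\cH(S)$.

\emph{The kernel.} We show that the bounded operator
$\cB:\cH(S^+)\to L^2(S^-)$ is not injective. The coefficients of
$\nabla-\partial$ are bounded, and $P-|x|^2$ is bounded below. Hence
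\eqref{eqn:weitz} gives a constant $A=A(g,w)$ with
\[
\|\psi\|_\cH\le A\big(\|\cB\psi\|_{L^2}+\|\psi\|_{L^2}\big).
\]
Since $\cH$ embeds compactly in $L^2$, the operator $\cB$ has
finite-dimensional kernel and closed range. On the set of bounded operators
with these two properties, the index $\dim\ker-\dim\operatorname{coker}$ is
locally constant in the norm topology \cite[Section 19.1]{Hormander}.

The pairs $g_s=(1-s)g_{euc}+sg$ and $w_s=1-s+sw$, for $s\in[0,1]$, all satisfy
the hypotheses of the proposition. They give a norm-continuous path $\cB_s$ of
such operators, so $\cB=\cB_1$ has the same index as $\cB_0$. Now $\cB_0$
annihilates the $0$-form $\phi$, and by \eqref{eqn:square},
\[
\cB_0^2=-\Delta+|x|^2-n+2N .
\]
If $f$ is a Hermite function and $\xi\in S$ has odd degree, then
$\cB_0(\cB_0(f\xi))$ is a positive multiple of $f\xi$. Thus the closed range of
$\cB_0$ contains a basis of $L^2(S^-)$, and $\cB_0$ is onto. Its index is
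therefore positive, and there is a nonzero $\psi\in\cH(S^+)$ with $\cB\psi=0$.

Take $u=|\psi|\in\cH$. As the connection is metric,
$|\nabla u|_g\le|\nabla\psi|_g$ almost everywhere (Kato's inequality), and
\eqref{eqn:weitz} completes the proof.
\end{proof}

\section{Local estimates of scalar curvature}\label{sec:local}

Let $d\gamma=\phi^2dx$ be the Gaussian probability measure. For a symmetric
$2$-tensor $h$ of at most polynomial growth, define
\begin{equation}\label{eqn:L}
\cL(h):=\int\Big(4h(x,x)-(4|x|^2-2n+2)\tr h\Big)\,d\gamma .
\end{equation}
This equals $\int h_{ij}\,(\partial_i\partial_j-\delta_{ij}\Delta)(\phi^2)\,dx$.
So when $h$ is a polynomial, integration by parts gives
\begin{equation}\label{eqn:L-parts}
\cL(h)=\int\big(\partial_i\partial_jh_{ij}-\Delta\tr h\big)\,d\gamma ,
\end{equation}
which is the average of the linearized scalar curvature.

\begin{prop}\label{prop:local}
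There is $\e_0(n)\in(0,\frac12)$ with the following property. Let
$0<t\le\e_0$, and let $g=g_{euc}+h$, where $h$ is smooth and compactly supported
and $|h|\le\e_0$. If $\scal_g\ge\kappa$ on $B(2t^{-1/2})$ for a constant
$\kappa$ with $|\kappa|\le2t$, then
\[
\kappa\le\cL(h)+CE,\qquad\text{where}\quad
E:=\int(|h|+t)^2(1+|x|^4)\,d\gamma .
\]
\end{prop}

\begin{proof}
Write $\rho=t^{-1/2}$ and $\eta=|h|+t$. We take $\e_0\le(2n+9)^{-1}$, so that
$\rho^2\ge2n+9$, $\tr g^{-1/2}\le2n$, and $|\nabla f|_g\le2|\partial f|$ for
every function $f$.

\emph{Localization.} Choose $\zeta\in C_c^\infty(B(2\rho))$ with
$0\le\zeta\le1$, $\zeta=1$ on $B(\rho)$ and $|\partial\zeta|\le2/\rho$. Apply
Proposition~\ref{prop:dirac} with
\[
w=\Big(\zeta+\frac{1-\zeta}{\mu}\Big)^{-1},\qquad
\mu^2=1+\tfrac14\sup_{\R^n}|\scal_g-\kappa|,\quad\mu\ge1 .
\]
We claim that
\begin{equation}\label{eqn:V}
P\ge V:=\tfrac14\kappa+|x|^2-\tr g^{-1/2}-8\cdot\mathbf 1_{\{|x|>\rho\}} .
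\end{equation}
This is clear for $|x|\le\rho$, where $w=1$. For $|x|>\rho$ we use
$|x||\nabla w|_g\le2|x|w^2|\partial\zeta|\le8w^2$ and $w\le w^2$ to get
\[
P\ge\tfrac14\scal_g+w^2b,\qquad b:=|x|^2-\tr g^{-1/2}-8\ge1 .
\]
Inside $B(2\rho)$ we have $\scal_g\ge\kappa$ and $w\ge1$. Outside it we have
$w=\mu$, so $w^2b\ge b+\frac14|\scal_g-\kappa|$. In both cases \eqref{eqn:V}
follows. Note that $\mu$ does not appear in $V$. Consequently the form
\[
Q(u,v):=\int\big(g^{ij}\partial_iu\,\partial_jv+Vuv\big)\sqrt{\det g}\,dx ,
\]
which contains no derivative of $g$, satisfies $Q(u,u)\le0$ for some nonzero
$u\in\cH$.

\emph{Comparison with the ground state.} Since $|\kappa|\le2t$ and
$\mathbf 1_{\{|x|>\rho\}}\le t|x|^2$, comparing coefficients shows that for all
$v,z\in\cH$,
\[
|(Q-Q_0)(v,z)|\le
C\int\eta\,\big(|\partial v||\partial z|+(1+|x|^2)|v||z|\big)\,dx .
\]
Write $u=m\phi+z$ with $m\in\R$ and $\int z\phi\,dx=0$. We have
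$\partial\phi=-x\phi$ and $\eta\le2\e_0$. So \eqref{eqn:gap} and the
Cauchy--Schwarz inequality give, for small $\e_0$,
\[
|Q(\phi,z)|\le CE^{1/2}\|z\|_\cH,\qquad Q(z,z)\ge\tfrac1{n+3}\|z\|_\cH^2 .
\]
By Young's inequality,
\[
0\ge Q(u,u)\ge m^2\big(Q(\phi,\phi)-CE\big)+\tfrac1{2(n+3)}\|z\|_\cH^2 .
\]
As $m$ and $z$ do not both vanish, this forces
\begin{equation}\label{eqn:ground}
Q(\phi,\phi)\le CE .
\end{equation}

\emph{Evaluation at the ground state.} We have
$\mathbf 1_{\{|x|>\rho\}}\le t^2|x|^4$ and, up to errors $O(|h|^2)$,
\[
g^{-1}=I-h,\qquad \tr g^{-1/2}=n-\tfrac12\tr h,\qquad
\sqrt{\det g}=1+\tfrac12\tr h .
\]
Also $|\kappa||h|\le2\eta^2$ and $\int(2|x|^2-n)\,d\gamma=0$. Hence
\begin{align*}
Q(\phi,\phi)&=\int\big(g^{ij}x_ix_j+V\big)\sqrt{\det g}\,d\gamma\\
&=\int\Big(2|x|^2-n+\tfrac14\kappa-h(x,x)
+\big(|x|^2-\tfrac{n-1}2\big)\tr h\Big)d\gamma+O(E)\\
&=\tfrac14\big(\kappa-\cL(h)\big)+O(E).
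\end{align*}
Together with \eqref{eqn:ground}, this proves the proposition.
\end{proof}

\section{Quantification under $C^0$ and $L^p$ convergence}\label{sec:proof}

We need the usual expansion of $g_0$ in normal coordinates. We include its
derivation to show that the remainder is controlled by hypothesis (ii) alone.

\begin{lma}\label{lma:taylor}
Assume {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main} with $r\ge4$. Identify
$T_{x_0}M$ isometrically with $\R^n$, and let $\Phi=\exp_{x_0}:B(3)\to\Omega$.
Then on $B(3)$,
\[
|\Phi^*g_0-g_{euc}|\le Cr^{-2}|x|^2,\qquad
\Phi^*g_0=g_{euc}+h_2+h_3+O(|x|^4),
\]
where $h_j$ is a homogeneous polynomial tensor of degree $j$ with
$|h_j|\le C|x|^j$. Moreover $\cL(h_2)=\scal_{g_0}(x_0)$ and $\cL(h_3)=0$.
\end{lma}

\begin{proof}
Fix $x\in B(3)$. By (i), the geodesic $\beta(s)=\Phi(sx)$ is defined for
$s\in[0,1]$. Identify the tangent spaces along $\beta$ with $\R^n$ by parallel
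transport. By (ii), the symmetric matrix
$K(s)=\Rm(\cdot,\dot\beta)\dot\beta$ satisfies
$|K^{(j)}(s)|\le Cr^{-2}|x|^{2+j}$ for $j=0,1,2$. The Jacobi equation for
$J(s)=s\,d\Phi_{sx}$ reads
\[
J(s)=sI-\int_0^s(s-\tau)K(\tau)J(\tau)\,d\tau .
\]
Gr\"onwall's inequality gives $|J|\le C$, and so $J(s)=sI+O(r^{-2}|x|^2)$.
Substituting this and $K(\tau)=K(0)+\tau K'(0)+O(|x|^4)$ into the integral
gives
\[
J(1)=I-\tfrac16K(0)-\tfrac1{12}K'(0)+O(|x|^4).
\]
Since $\Phi^*g_0=J(1)^TJ(1)$ at $x$, both estimates hold, with
\[
h_2=-\tfrac13\Rm_{x_0}(\cdot,x)x,\qquad
h_3=-\tfrac16(\nabla_x\Rm)_{x_0}(\cdot,x)x .
\]
We have $\partial_i\partial_j(h_2)_{ij}=\frac13\scal_{g_0}(x_0)$ and
$\Delta\tr h_2=-\frac23\scal_{g_0}(x_0)$, so \eqref{eqn:L-parts} gives the
value of $\cL(h_2)$. Finally $\cL(h_3)=0$ because $h_3$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement is invariant under scaling both metrics by the same factor. We
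may therefore assume that $r=r_n\ge4$ is a dimensional constant, chosen so
large that
\[
|\scal_{g_0}(x_0)|\le1,\qquad
|\Phi^*g_0-g_{euc}|\le\tfrac12\e_0\ \text{ on }B(3).
\]
In particular $\Phi$ is a local diffeomorphism. It need not be injective. Set
\[
\sigma=\|\hat g_0-g_0\|_{L^\infty(\Omega,g_0)},\qquad
\kappa_0=\min\Big\{\inf_\Omega\scal_{\hat g_0},\,2\Big\}.
\]
If $\inf_\Omega\scal_{\hat g_0}\le\scal_{g_0}(x_0)$ there is nothing to prove.
So we assume that $\sigma>0$ and $|\kappa_0|\le2$.

Choose $\chi\in C_c^\infty(B(3))$ with $0\le\chi\le1$ and $\chi=1$ on $B(2)$,
and define tensors on $\R^n$ by
\[
h=\chi\,(\Phi^*\hat g_0-g_{euc}),\qquad k=\chi\,\Phi^*(\hat g_0-g_0).
\]
Then $|k|\le C\sigma$. For small $\e_n$ we thus have $|k|\le\frac12\e_0$ and
$|h|\le\e_0$. Furthermore, on all of $\R^n$,
\begin{equation}\label{eqn:expand}
h=h_2+h_3+k+O(|x|^4),\qquad |h|\le C|x|^2+|k| .
\end{equation}
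On $B(2)$ this is Lemma~\ref{lma:taylor}. Outside $B(2)$ it holds because
$|h-k|\le1$ and $|h_2|+|h_3|\le C|x|^4$ there.

For $0<t\le\e_0$ put $h^t(x)=h(\sqrt t\,x)$ and $k^t(x)=k(\sqrt t\,x)$. On
$B(2t^{-1/2})$, the metric $g_{euc}+h^t$ is the pullback of $t^{-1}\hat g_0$ by
$x\mapsto\Phi(\sqrt t\,x)$, so its scalar curvature there is at least
$t\kappa_0$. By \eqref{eqn:expand}, \eqref{eqn:L} and Lemma~\ref{lma:taylor},
\begin{align*}
\cL(h^t)&\le t\,\scal_{g_0}(x_0)+Ct^2+C\int|k^t|(1+|x|^2)\,d\gamma,\\
(|h^t|+t)^2&\le Ct^2(1+|x|^4)+C|k^t| ,
\end{align*}
where the second line uses $|k|\le1$. Apply Proposition~\ref{prop:local} to
$h^t$ with $\kappa=t\kappa_0$, and divide by $t$. For all $0<t\le\e_0$ we
obtain
\begin{equation}\label{eqn:final}
\kappa_0\le\scal_{g_0}(x_0)+Ct+\frac Ct\int|k^t|(1+|x|^4)\,d\gamma .
\end{equation}
The integral is at most $C\sigma$. Taking $\e_n\le\e_0^2$ and $t=\sigma^{1/2}$
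gives
\[
\kappa_0\le\scal_{g_0}(x_0)+C\sigma^{1/2}.
\]
For small $\e_n$ the right side is less than $2$. Hence
$\kappa_0=\inf_\Omega\scal_{\hat g_0}$, and the theorem holds with
$\Lambda=Cr_n^2$.
\end{proof}

For the $L^p$ statement we only have to estimate the integral in
\eqref{eqn:final} differently.

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Keep the normalization and the reductions of the previous proof, so that
$\kappa_0=\inf_\Omega\scal_{\hat g_0}\le2$ and \eqref{eqn:final} holds. Write
$\sigma_p=\|\hat g_0-g_0\|_{L^p(\Omega,g_0)}>0$.

We use the estimate of Cheeger, Gromov and Taylor \cite[Section 4]{CGT}: if a
relatively compact ball $B_{g_0}(x_0,r)$ has $|\Rm|\le r^{-2}$ and volume at
least $v_0r^n$, then the injectivity radius at $x_0$ is at least $c(n,v_0)r$.
Thus $\Phi$ is injective on $B(\delta)$ for some $\delta(n,v_0)\in(0,1]$, and
$\|k\|_{L^p(B(\delta))}\le C\sigma_p$.

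The function $(1+|x|^4)\phi^2$ is bounded and integrable, so its $L^q$ norms
are bounded uniformly in $q\in[1,\infty]$. We apply H\"older's inequality on
$B(\delta t^{-1/2})$, and use $|k^t|\le1\le\delta^{-4}t^2|x|^4$ on the
complement. This gives
\[
\int|k^t|(1+|x|^4)\,d\gamma\le Ct^{-\frac n{2p}}\sigma_p+C\delta^{-4}t^2 .
\]
Let $t=\sigma_p^{2p/(4p+n)}$, so that $t^{-n/(2p)}\sigma_p=t^2$. If $t\le\e_0$,
then \eqref{eqn:final} yields $\kappa_0\le\scal_{g_0}(x_0)+C\delta^{-4}t$. If
$t>\e_0$, then $\kappa_0-\scal_{g_0}(x_0)\le3\le3t/\e_0$. Undoing the scaling
multiplies these errors by $(r_n/r)^{2+2n/(4p+n)}$. Since
$r_n^{2+2n/(4p+n)}\le r_n^4$, the resulting constant $L$ depends only on $n$
and $v_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Given $x_0\in M$, a small enough ball $\Omega$ about $x_0$ satisfies the
hypotheses of Theorem~\ref{thm:Lp} for some $v_0>0$. Bounded convergence gives
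$\|g_i-g_0\|_{L^1(\Omega,g_0)}\to0$. Applying the theorem with $\hat g_0=g_i$
and $p=1$, and letting $i\to\infty$, we get $\kappa\le\scal_{g_0}(x_0)$.
\end{proof}

\end{document}
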